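\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
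\newcommand{\T}{^{\mathsf T}}

\begin{document}

\title{A short proof of the scaling limits for products\\ of induced symplectic Ginibre matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atacan, Ayg\"un and Lee recently determined the local eigenvalue correlations of products of induced symplectic Ginibre matrices at regular points of the plane and at the origin. We give short proofs of their three main theorems, in full generality and without differential equations. The prekernel is a bilinear form in weighted monomials, and its matrix is the inverse of the central difference operator. By Stirling's formula the weighted monomials have a Gaussian profile. Near the real axis the prekernel is then a Riemann sum. Away from the real axis, an elementary finite-$N$ inequality reduces it to a single sum, which gives the determinantal limits. The formula at the origin follows from the beta integral.
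\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Products of Ginibre matrices are exactly solvable for any number of factors, which makes them a natural testing ground for universality; see the survey \cite{AI15}. In the complex case, multiplication changes the global eigenvalue density, but away from the origin the local correlations remain those of one matrix \cite{AB12,LW16}.

In the symplectic class the eigenvalues form a Pfaffian process, and the real axis plays a special role. For one matrix, the limits on the real axis are found in \cite{Meh04,Kan02,ABK22}, and the determinantal behavior off the axis is discussed in \cite{AKMP19}. Related ensembles are treated in \cite{BE23,BES23,BC23,BF23,KL21}. For products, the finite-dimensional correlations were computed in \cite{Ips13,IK14,Ips15}. Their scaling limits were established by Atacan, Ayg\"un and Lee \cite{AAL26}, in what is to our knowledge the only previous proof.

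The purpose of this paper is to give a much shorter proof. Theorems~\ref{thm:real}, \ref{thm:complex} and~\ref{thm:origin} below are Theorems 1.1, 1.2 and 1.3 of \cite{AAL26}, with the same hypotheses and conclusions. No lemma of that paper is used.

\medskip

Fix $m\ge1$. Let $X_1,\dots,X_m$ be independent $N\times N$ quaternion matrices, where $X_\ell$ has density proportional to $\det(X_\ell^\dagger X_\ell)^{\nu_\ell}\ee^{-\Tr X_\ell^\dagger X_\ell}$ in the $2N\times2N$ complex representation. The parameters satisfy
\begin{equation}\label{eq:nu}
\nu_\ell>-\tfrac12,\qquad \nu_\ell=\alpha_\ell N+O(1)\qquad(\ell=1,\dots,m)
\end{equation}
with constants $\alpha_\ell\ge0$. We write $\nu_{\min}:=\min_\ell\nu_\ell$. For a skew-symmetric function $A$ of two variables, we abbreviate
\[
\Pf[A](\zeta_1,\dots,\zeta_n):=\Pf\begin{bmatrix}A(\zeta_j,\zeta_k)&A(\zeta_j,\bar\zeta_k)\\ A(\bar\zeta_j,\zeta_k)&A(\bar\zeta_j,\bar\zeta_k)\end{bmatrix}_{j,k=1}^n .
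\]

Our only input from random matrix theory is the exact formula for the $n$-point correlation functions of the eigenvalues of $X_m\cdots X_1$; see \cite{Ips13,IK14} and \cite[Chapter~4]{Ips15}. It is also the starting point of \cite{AAL26}, whose normalization we follow:
\begin{equation}\label{eq:pf}
\bfR_{N,n}(\zeta_1,\dots,\zeta_n)=\prod_{j=1}^n(\bar\zeta_j-\zeta_j)\,\omega(\zeta_j)\;\Pf[\varkappa_N](\zeta_1,\dots,\zeta_n).
\end{equation}
The prekernel is
\begin{equation}\label{eq:prekernel}
\varkappa_N(\zeta,\eta):=c\sum_{k=0}^{N-1}\sum_{j=0}^k\frac{\zeta^{2k+1}\eta^{2j}-\eta^{2k+1}\zeta^{2j}}{\prod_{\ell=1}^m\Gamma(\nu_\ell+j+1)\Gamma(\nu_\ell+k+\frac32)},
\qquad c:=\frac{2^m\pi^{m/2-1}}{\prod_{\ell=1}^m4^{\nu_\ell}} .
\end{equation}
The weight $\omega$ is the positive function $G^{m,0}_{0,m}(2^m|\zeta|^2\,|\,2\nu_1,\dots,2\nu_m)$. By the definition of the Meijer $G$-function, this means that for $\zeta\ne0$ and any $\sigma>-1-2\nu_{\min}$,
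\begin{equation}\label{eq:weight}
\omega(\zeta)=\frac1{2\pi\ii}\int_{\Re s=\sigma}\prod_{\ell=1}^m\Gamma(2\nu_\ell+s+1)\,\bigl(2^m|\zeta|^2\bigr)^{-s-1}\dd s .
\end{equation}

After division by $N^{m/2}$, the eigenvalues fill the annulus with radii
\[
r_{\rm in}:=\prod_{\ell=1}^m\alpha_\ell^{1/2},\qquad r_{\rm out}:=\prod_{\ell=1}^m(1+\alpha_\ell)^{1/2}.
\]
We call $p\ne0$ a \emph{bulk} point if $r_{\rm in}<|p|<r_{\rm out}$, an \emph{edge} point if $|p|\in\{r_{\rm in},r_{\rm out}\}$, and an \emph{exterior} point otherwise. Define $\lambda>-\min_\ell\alpha_\ell$ and $\rho>0$ by
\begin{equation}\label{eq:lambda}
\prod_{\ell=1}^m(\lambda+\alpha_\ell)=|p|^2,\qquad \frac1{|p|^2\rho}=\sum_{\ell=1}^m\frac1{\lambda+\alpha_\ell}.
\end{equation}
Let $\ee^{\ii\theta}$ be the outward unit normal of the annulus if $p$ is an edge point, and let $\theta=0$ in the other cases. The unfolded correlation functions at $p$ are
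\begin{equation}\label{eq:scaling}
R_{N,n}(z_1,\dots,z_n):=\frac{\bfR_{N,n}(\zeta_1,\dots,\zeta_n)}{(N^{1-m}\rho)^n},\qquad
\zeta_j=N^{m/2}\Bigl(p+\frac{\ee^{\ii\theta}z_j}{\sqrt{N\rho}}\Bigr).
\end{equation}
In the three theorems, $n\ge1$ is fixed and the convergence is locally uniform in $(z_1,\dots,z_n)\in\C^n$.

\begin{theorem}[\textbf{Limits at real points}]\label{thm:real}
Assume \eqref{eq:nu} and fix $p\in\R\setminus\{0\}$. Then
\[
\lim_{N\to\infty}R_{N,n}(z_1,\dots,z_n)=\prod_{j=1}^n(\bar z_j-z_j)\,\ee^{-2|z_j|^2}\;\Pf[\kappa](z_1,\dots,z_n),
\]
with the following prekernel.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\textbf{Bulk:}} $\displaystyle\kappa(z,w)=\frac2{\sqrt\pi}\,\ee^{z^2+w^2}\erf(z-w)$.
\item \textup{\textbf{Edge:}} $\displaystyle\kappa(z,w)=\frac2\pi\,\ee^{2zw}\int_{-\infty}^0\ee^{-s^2}\sinh(2s(w-z))\erfc(z+w-s)\dd s$.
\item \textup{\textbf{Exterior:}} $\kappa(z,w)=0$.
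\end{enumerate}
\end{theorem}

These are the limits for a single symplectic Ginibre matrix. Off the real axis, one finds those of a complex Ginibre matrix instead.

\begin{theorem}[\textbf{Limits at non-real points}]\label{thm:complex}
Assume \eqref{eq:nu} and fix $p\in\C\setminus\R$. Then
\[
\lim_{N\to\infty}R_{N,n}(z_1,\dots,z_n)=\det\bigl[K(z_j,z_k)\bigr]_{j,k=1}^n,
\]
with the following kernel.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\textbf{Bulk:}} $\displaystyle K(z,w)=\frac2\pi\,\ee^{2z\bar w-|z|^2-|w|^2}$.
\item \textup{\textbf{Edge:}} $\displaystyle K(z,w)=\frac1\pi\,\ee^{2z\bar w-|z|^2-|w|^2}\erfc(z+\bar w)$.
\item \textup{\textbf{Exterior:}} $K(z,w)=0$.
\end{enumerate}
\end{theorem}

At the origin no rescaling is needed, and the limit depends on the parameters. Put
\[
H(x):={}_0F_{m-1}(;1,\dots,1\,|\,x)=\sum_{k=0}^\infty\frac{x^k}{(k!)^m},\qquad
I_{\rm ori}(x):=\frac{4^m}\pi\sum_{j=0}^\infty\frac{(2^mx)^{2j}}{\prod_{\ell=1}^m\Gamma(2\nu_\ell+2j+1)} .
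\]

\begin{theorem}[\textbf{Limit at the origin}]\label{thm:origin}
Let $\nu_1,\dots,\nu_m>-\frac12$ be independent of $N$. Then
\[
\lim_{N\to\infty}\bfR_{N,n}(z_1,\dots,z_n)=\prod_{j=1}^n(\bar z_j-z_j)\,\omega(z_j)\;\Pf[\kappa_{\rm ori}](z_1,\dots,z_n),
\]
both sides being extended by continuity to $z_j=0$, where
\begin{equation}\label{eq:origin}
\kappa_{\rm ori}(z,w):=\int_{[0,1]^m}\Bigl[zH\Bigl(z^2\prod_{\ell}(1-t_\ell^2)\Bigr)-wH\Bigl(w^2\prod_{\ell}(1-t_\ell^2)\Bigr)\Bigr]
I_{\rm ori}\Bigl(zw\prod_{\ell}t_\ell\Bigr)\prod_{\ell}t_\ell^{2\nu_\ell}\dd t_\ell .
\end{equation}
\end{theorem}

\smallskip

Let us compare the two proofs. In \cite{AAL26}, the prekernel is studied through a differential equation of order $m$. Its coefficients are controlled by Bell polynomial expansions of an implicitly defined root, and its three inhomogeneous terms by the multidimensional saddle point method of \cite{LW16}. On the real axis, a normal family argument then leads to a limiting equation, which has to be solved. We estimate the individual terms of \eqref{eq:prekernel} instead. One estimate, Lemma~\ref{lem:profile}, covers the bulk, both edges and the exterior, on and off the axis. One inequality, Proposition~\ref{prop:compare}, accounts for the passage from Pfaffians to determinants. The only special function facts needed are classical properties of the gamma function.

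Several ingredients have precedents. Riemann sum approximations of symplectic prekernels were used in the weakly non-Hermitian regime in \cite{Kan02,AP14}, and off the real axis in the almost-circular regime in \cite{BC23}. Closest to our proof of Theorem~\ref{thm:real} is the Laplace method applied in \cite{BES23} to a single Ginibre matrix with boundary confinement. The double integral we arrive at is a form of the Wronskian formula of \cite{ABK22}. It is well known that the prekernel is obtained by inverting a skew moment matrix, which is tridiagonal for radial weights; see \cite{Meh04,KS11,Ips13}. Unimodality and summation by parts appear in \cite[Lemmas 3.6 and 4.1]{AAL26}, where they supply upper bounds for use in the differential equation. The point of Proposition~\ref{prop:compare}, which we have not seen elsewhere, is that these tools also identify the leading term.

\subsection*{Organization of the paper}
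Section~\ref{sec:structure} contains the finite-$N$ inequality and an outline of the argument. Section~\ref{sec:asymptotic} gives the asymptotics of the weighted monomials. Theorems~\ref{thm:real} and~\ref{thm:complex} are deduced in Section~\ref{sec:regular}, and Theorem~\ref{thm:origin} is proved in Section~\ref{sec:origin}.

\section{Difference operator and outline of proof}\label{sec:structure}

Both the prekernel and the weight can be expressed through one function. Set
\[
g(s):=\prod_{\ell=1}^m\Gamma\Bigl(\nu_\ell+1+\frac s2\Bigr)\quad(\Re s>-2-2\nu_{\min}),\qquad
\phi_a(\zeta):=\frac{\zeta^a}{g(a)}\quad(a=0,1,2,\dots).
\]
Like $\Gamma$, the function $g$ is log-convex on the real part of its domain. The duplication formula gives
\begin{equation}\label{eq:dup}
c\prod_{\ell=1}^m\Gamma(2\nu_\ell+s+1)=\frac{2^{m(s+1)}}\pi\,g(s-1)g(s),
\end{equation}
so \eqref{eq:weight} becomes
\begin{equation}\label{eq:weight-g}
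c\,\omega(\zeta)=\frac1{2\pi^2\ii}\int_{\Re s=\sigma}g(s-1)g(s)\,|\zeta|^{-2s-2}\dd s .
\end{equation}

Vectors and matrices are indexed by $0,\dots,2N-1$. Let $J$ be the skew-symmetric matrix whose entries below the diagonal are
\[
J_{ab}:=\begin{cases}1&\text{if $a$ is odd and $b$ is even},\\0&\text{otherwise},\end{cases}\qquad(a>b).
\]
With $\phi=(\phi_0,\dots,\phi_{2N-1})\T$, formula \eqref{eq:prekernel} reads
\begin{equation}\label{eq:bilinear}
\varkappa_N(\zeta,\eta)=c\,\phi(\zeta)\T J\phi(\eta).
\end{equation}

\subsection{Difference operator}

Define $(Df)_a:=f_{a+1}-f_{a-1}$, with the convention $f_{-1}=f_{2N}=0$. We have
\[
(Jf)_a=\begin{cases}f_0+f_2+\dots+f_{a-1}&\text{if $a$ is odd},\\ -(f_{a+1}+f_{a+3}+\dots+f_{2N-1})&\text{if $a$ is even}.\end{cases}
\]
When $f$ is replaced by $Df$, both sums telescope to $f_a$. Hence $JD=I$.

Away from the ends of the index range, $D$ multiplies the wave $(\ee^{\ii a\beta})_a$ by $2\ii\sin\beta$. One therefore expects $J$ to act on $\phi(\eta)$ as division by $2\ii\sin(\arg\eta)$. The next statement makes this precise.

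\begin{proposition}[\textbf{Reduction to a single sum}]\label{prop:compare}
For all $N\ge1$ and $\zeta,\eta\in\C\setminus\R$,
\begin{equation}\label{eq:compare}
\Bigl|2\ii\sin(\arg\eta)\,\phi(\zeta)\T J\phi(\eta)-\phi(\zeta)\T\phi(\eta)\Bigr|\le\frac{10\,\|\phi(\zeta)\|_\infty\|\phi(\eta)\|_\infty}{|\sin(\arg\zeta)|}.
\end{equation}
\end{proposition}

\begin{proof}
Let $f:=\phi(\zeta)$ and $\beta:=\arg\zeta$, so that $f_a=\ee^{\ii a\beta}|f_a|$. The vector $d:=Df-2\ii\sin\beta\,f$ has entries
\[
d_a=\ee^{\ii(a+1)\beta}\bigl(|f_{a+1}|-|f_a|\bigr)+\ee^{\ii(a-1)\beta}\bigl(|f_a|-|f_{a-1}|\bigr).
\]
Since $g$ is log-convex, the sequence $0,|f_0|,\dots,|f_{2N-1}|,0$ is unimodal. Its total variation is thus $2\|f\|_\infty$. Together with $JD=I$, this gives
\begin{equation}\label{eq:defect}
f=2\ii\sin\beta\,Jf+Jd,\qquad\|d\|_1\le4\|f\|_\infty .
\end{equation}
All entries of $J$ have modulus at most one, so $\|Jd\|_\infty\le\|d\|_1$. It follows that
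\[
\|Jf\|_\infty\le\frac{5\|f\|_\infty}{2|\sin\beta|}.
\]
Now apply \eqref{eq:defect} to $f':=\phi(\eta)$, with the corresponding $\beta'$ and $d'$. As $J$ is skew-symmetric,
\[
f\T f'-2\ii\sin\beta'\,f\T Jf'=f\T Jd'=-(Jf)\T d'.
\]
The right-hand side has modulus at most $\|Jf\|_\infty\|d'\|_1\le10\|f\|_\infty\|f'\|_\infty/|\sin\beta|$.
\end{proof}

\subsection{Outline of the proof}

Fix $p=|p|\ee^{\ii\gamma}\ne0$, and define $r,\epsilon>0$ by
\begin{equation}\label{eq:r-eps}
r^2:=N^m|p|^2=\prod_{\ell=1}^mN(\lambda+\alpha_\ell),\qquad
\epsilon^2:=\frac1{N|p|^2\rho}=\sum_{\ell=1}^m\frac1{N(\lambda+\alpha_\ell)} .
\end{equation}
The second expression in each case comes from \eqref{eq:lambda}, and $\epsilon$ is of exact order $N^{-1/2}$. The points in \eqref{eq:scaling} are $\zeta_j=\xi(u_j)$, where
\[
\xi(u):=r\ee^{\ii\gamma}(1+\epsilon u),\qquad u_j:=\ee^{\ii(\theta-\gamma)}z_j .
\]
We absorb the weight into the monomials by setting
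\[
\psi(\zeta):=\bigl(\pi^{3/2}\epsilon r^3c\,\omega(\zeta)\bigr)^{1/2}\phi(\zeta),\qquad B_N(\zeta,\eta):=\psi(\zeta)\T J\psi(\eta).
\]
Note that $\psi(\bar\zeta)=\overline{\psi(\zeta)}$, and that \eqref{eq:compare} also holds with $\psi$ in place of $\phi$, by homogeneity.

Multiplying the $k$-th row and column of a skew-symmetric matrix by a scalar multiplies its Pfaffian by that scalar. Since $N^{1-m}\rho=(r\epsilon)^{-2}$, formulas \eqref{eq:pf}, \eqref{eq:scaling} and \eqref{eq:bilinear} therefore give
\begin{equation}\label{eq:master}
R_{N,n}(z_1,\dots,z_n)=\prod_{j=1}^n\frac{\epsilon\,(\bar\zeta_j-\zeta_j)}{\pi^{3/2}\,r}\;\Pf[B_N](\zeta_1,\dots,\zeta_n).
\end{equation}

We will show that, as a function of $a$, the entry $\psi_a(\xi(u))$ is $\ee^{\ii a\gamma}$ times a Gaussian of bounded height and of width of order $\epsilon^{-1}$. For real $p$, each prefactor in \eqref{eq:master} is $O(\epsilon^2)$, and $\epsilon^2B_N$ is a two-dimensional Riemann sum. For non-real $p$, each prefactor is of order $\epsilon$, and Proposition~\ref{prop:compare} turns $\epsilon B_N$ into a one-dimensional Riemann sum with error $O(\epsilon)$. The position of $p$ relative to the annulus only affects the domain of integration.

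\section{Asymptotic analysis}\label{sec:asymptotic}

Throughout Sections~\ref{sec:asymptotic} and~\ref{sec:regular}, $N$ is sufficiently large, and all estimates are locally uniform in the variables $u,u',u_j\in\C$. Put
\[
s_0:=2\lambda N,\qquad G_N(t):=\frac{g(s_0+4t/\epsilon)}{g(s_0)\,r^{4t/\epsilon}},\qquad\tau_a:=\frac\epsilon4(a-s_0).
\]
Because $\lambda+\alpha_\ell>0$, the numbers
\begin{equation}\label{eq:x}
x_\ell:=\nu_\ell+1+\lambda N=N(\lambda+\alpha_\ell)+O(1)
\end{equation}
are positive and of exact order $N$, even when $\lambda\le0$. Consequently $G_N$ is defined on a right half-plane which exhausts $\C$ as $N\to\infty$. This half-plane contains $\tau_a$ for every $a\ge0$.

\subsection{Gamma function estimates}

\begin{lemma}\label{lem:gamma}
The functions $G_N$ have the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_N(t)\to\ee^{2t^2}$ locally uniformly for $t\in\C$.
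\item For each fixed $A>0$, we have $1/G_N(t)=O(\ee^{-A|t|})$ uniformly for real $t$ in the domain of $G_N$.
\item $G_N(t+\ii y)=O\bigl((1+y^2)^{-1/2}\bigr)$ uniformly for $t\in[-1,1]$ and $y\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For complex $h=O(\sqrt N)$, Stirling's formula gives
\[
\log\frac{\Gamma(x_\ell+h)}{\Gamma(x_\ell)}=h\log x_\ell+\frac{h^2}{2x_\ell}+O(N^{-1/2}).
\]
By \eqref{eq:x} and \eqref{eq:r-eps}, the sum over $\ell$ equals $2h\log r+h^2\epsilon^2/2+o(1)$. Take $h=2t/\epsilon$.

(ii) On the real line $\log G_N$ is convex and vanishes at $0$. By (i), $\log G_N(\pm A)\ge A^2$ for large $N$. Hence $\log G_N(t)\ge A|t|$ for $|t|\ge A$. For $|t|\le A$ the bound follows from (i).

(iii) For $x>0$ and $h\in\R$, the product formula \cite[Eq.~(5.8.3)]{NIST} gives
\[
\Bigl|\frac{\Gamma(x)}{\Gamma(x+\ii h)}\Bigr|^2=\prod_{k=0}^\infty\Bigl(1+\frac{h^2}{(x+k)^2}\Bigr)\ge1+\sum_{k=0}^\infty\frac{h^2}{(x+k)^2}\ge1+\frac{h^2}x .
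\]
Apply this with $x=x_\ell+2t/\epsilon$ and $h=2y/\epsilon$. Since $\epsilon^2x=O(1)$, we get $|G_N(t+\ii y)|\le G_N(t)(1+y^2/C)^{-m/2}$ for a constant $C>0$. Finally, $G_N(t)=O(1)$ by (i).
\end{proof}

\subsection{The weighted monomials}

Define
\[
F(t,u):=\exp\bigl(u^2-|u|^2-2(t-u)^2\bigr),\qquad t\in\R,\ u\in\C .
\]

\begin{lemma}[\textbf{Gaussian profile}]\label{lem:profile}
There are numbers $\chi_N(u)$ of modulus one, with $\chi_N(u)\chi_N(\bar u)=1$, such that uniformly for $0\le a<2N$,
\[
\psi_a(\xi(u))=\ee^{\ii a\gamma}\chi_N(u)\Bigl(F(\tau_a,u)+o(1)\,\ee^{-|\tau_a|}\Bigr).
\]
\end{lemma}

\begin{proof}
Write $\zeta:=\xi(u)=r\ee^{\ii\gamma}\ee^{\epsilon v}$, where $v:=\epsilon^{-1}\log(1+\epsilon u)=u+o(1)$. Since $s_0+2\nu_{\min}\to\infty$, we may take $\sigma=s_0$ in \eqref{eq:weight-g}. For $s=s_0+4\ii y/\epsilon$ we have
\[
g(s-1)g(s)=g(s_0)^2\,r^{2(s-s_0)-1}\,G_N(\ii y-\tfrac\epsilon4)\,G_N(\ii y),
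\]
and therefore
\[
c\,\omega(\zeta)=\frac{2g(s_0)^2}{\pi^2\epsilon r\,|\zeta|^{2s_0+2}}\int_\R G_N(\ii y-\tfrac\epsilon4)\,G_N(\ii y)\,\ee^{-8\ii y\Re v}\dd y .
\]
The integrand is $O((1+y^2)^{-1})$ by Lemma~\ref{lem:gamma}(iii). By Lemma~\ref{lem:gamma}(i) and dominated convergence, the integral tends to
\[
\int_\R\ee^{-4y^2-8\ii y\Re u}\dd y=\frac{\sqrt\pi}2\,\ee^{-4(\Re u)^2}.
\]
As $|\zeta|/r\to1$, we obtain
\[
\bigl(\pi^{3/2}\epsilon r^3c\,\omega(\zeta)\bigr)^{1/2}=\frac{g(s_0)}{|\zeta|^{s_0}}\Bigl(\ee^{-2(\Re u)^2}+o(1)\Bigr).
\]
On the other hand, $a=s_0+4\tau_a/\epsilon$, so the definition of $G_N$ yields the exact identity
\[
\phi_a(\zeta)=\ee^{\ii a\gamma}\,\ee^{\ii\epsilon s_0\Im v}\,\frac{|\zeta|^{s_0}}{g(s_0)}\,\frac{\ee^{4\tau_av}}{G_N(\tau_a)} .
\]
Multiplying the last two displays gives
\[
\psi_a(\zeta)=\ee^{\ii a\gamma}\,\ee^{\ii\epsilon s_0\Im v}\,F_N(\tau_a),\qquad
F_N(t):=\Bigl(\ee^{-2(\Re u)^2}+o(1)\Bigr)\frac{\ee^{4tv}}{G_N(t)},
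\]
where the term $o(1)$ does not depend on $t$. By Lemma~\ref{lem:gamma}(i), uniformly for bounded real $t$,
\[
F_N(t)\longrightarrow\ee^{-2(\Re u)^2+4tu-2t^2}=\ee^{\ii\Im(u^2)}F(t,u).
\]
By Lemma~\ref{lem:gamma}(ii), both $F_N(t)$ and its limit are $O(\ee^{-2|t|})$. Their difference is thus $o(1)\ee^{-|t|}$, uniformly in $t$. The lemma follows with $\chi_N(u):=\exp\bigl(\ii\epsilon s_0\Im v+\ii\Im(u^2)\bigr)$, because conjugating $u$ also conjugates $v$.
\end{proof}

\section{Scaling limits at the regular points}\label{sec:regular}

The points $\tau_0,\dots,\tau_{2N-1}$ form a grid of mesh $\epsilon/4$ in the interval
\[
[\tau_0,\tau_{2N})=\bigl[-\tfrac12\lambda\,\epsilon N,\ \tfrac12(1-\lambda)\,\epsilon N\bigr).
\]
Since $\epsilon N\to\infty$, the indicator function of this interval converges almost everywhere to that of a set $E$. By \eqref{eq:lambda}, $\lambda$ is strictly increasing in $|p|$, and the possibilities are as follows.
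\begin{equation}\label{eq:table}
\begin{array}{l|c|c|c}
&\lambda&E&u_j\\\hline
\text{bulk}&0<\lambda<1&\R&\ee^{-\ii\gamma}z_j\\
|p|=r_{\rm out}&\lambda=1&(-\infty,0)&z_j\\
|p|=r_{\rm in}>0&\lambda=0&(0,\infty)&-z_j\\
\text{exterior}&\lambda\notin[0,1]&\emptyset&\ee^{-\ii\gamma}z_j
\end{array}
\end{equation}

The function $F(t,u)$ is continuous and is $O(\ee^{-|t|})$, so the Riemann sums below converge, locally uniformly in $u$ and $u'$. Moreover $\epsilon\sum_a\ee^{-|\tau_a|}=O(1)$, so the error term of Lemma~\ref{lem:profile} contributes $o(1)$ to each of them.

\subsection{Proof of Theorem~\ref{thm:real}}

Here $\ee^{\ii\gamma}=\pm1$. Thus $\overline{\xi(u)}=\xi(\bar u)$ and $\bar\zeta_j-\zeta_j=\ee^{\ii\gamma}r\epsilon(\bar u_j-u_j)$, and \eqref{eq:master} becomes
\[
R_{N,n}(z_1,\dots,z_n)=\prod_{j=1}^n(\bar u_j-u_j)\;\Pf\bigl[\pi^{-3/2}\ee^{\ii\gamma}\epsilon^2B_N\bigr](\zeta_1,\dots,\zeta_n).
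\]
If $J_{ab}\ne0$, then $a+b$ is odd and so $\ee^{\ii(a+b+1)\gamma}=1$. Lemma~\ref{lem:profile} gives
\[
\frac{\ee^{\ii\gamma}\epsilon^2B_N(\xi(u),\xi(u'))}{\chi_N(u)\chi_N(u')}=\epsilon^2\sum_{a,b}J_{ab}F(\tau_a,u)F(\tau_b,u')+o(1).
\]
The points $(\tau_a,\tau_b)$ with $J_{ab}=1$ form the part of a square grid of mesh $\epsilon/2$ where $\tau_a>\tau_b$. Those with $J_{ab}=-1$ form the part of another such grid where $\tau_a<\tau_b$. The right-hand side therefore converges to
\[
4\iint_{E^2}\sgn(t-t')F(t,u)F(t',u')\dd t\dd t'=\pi^{3/2}\ee^{-|u|^2-|u'|^2}\kappa_E(u,u'),
\]
where
\begin{equation}\label{eq:kappaE}
\kappa_E(z,w):=\frac4{\pi^{3/2}}\,\ee^{z^2+w^2}\iint_{E^2}\sgn(t-t')\,\ee^{-2(t-z)^2-2(t'-w)^2}\dd t\dd t'.
\end{equation}
The phases drop out of the Pfaffian since $\chi_N(u_j)\chi_N(\bar u_j)=1$. We conclude that
\begin{equation}\label{eq:real-limit}
\lim_{N\to\infty}R_{N,n}(z_1,\dots,z_n)=\prod_{j=1}^n(\bar u_j-u_j)\,\ee^{-2|u_j|^2}\;\Pf[\kappa_E](u_1,\dots,u_n).
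\end{equation}

We have $\kappa_E(-z,-w)=-\kappa_{-E}(z,w)$. Hence the right-hand side of \eqref{eq:real-limit} is unchanged if all $u_j$ and $E$ are reflected at the same time. By \eqref{eq:table}, we may therefore take $u_j=z_j$, with $E=\R$ in the bulk, $E=(-\infty,0)$ at either edge, and $E=\emptyset$ in the exterior.

It remains to evaluate \eqref{eq:kappaE}. The substitution $x=t+t'$, $y=t-t'$ gives
\[
\kappa_E(z,w)=\frac2{\pi^{3/2}}\,\ee^{z^2+w^2}\iint\sgn(y)\,\ee^{-(x-z-w)^2-(y-z+w)^2}\dd x\dd y .
\]
For $E=\R$ the domain is $\R^2$ and the integral equals $\pi\erf(z-w)$, which proves (i). For $E=(-\infty,0)$ the domain is $\{x<-|y|\}$, and the integral over $x$ equals $\frac{\sqrt\pi}2\erfc(z+w+|y|)$. Combining the contributions of $y$ and $-y$, we find
\[
\kappa_E(z,w)=\frac2\pi\,\ee^{2zw}\int_0^\infty\ee^{-y^2}\sinh(2y(z-w))\erfc(z+w+y)\dd y .
\]
With $s=-y$ this is (ii). Finally $\kappa_\emptyset=0$, which is (iii).\qed

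\subsection{Proof of Theorem~\ref{thm:complex}}

Now $\epsilon/|\sin\gamma|\to0$. Since $\arg\xi(u)=\gamma+O(\epsilon)$, it follows that
\begin{equation}\label{eq:sin}
\sin(\arg\xi(u))=(1+o(1))\sin\gamma .
\end{equation}
In particular $\bar\zeta_j-\zeta_j=-2\ii r\sin\gamma\,(1+o(1))$, and \eqref{eq:master} becomes
\[
R_{N,n}(z_1,\dots,z_n)=(1+o(1))\Pf[A_N](\zeta_1,\dots,\zeta_n),\qquad A_N:=-2\ii\pi^{-3/2}\epsilon\sin\gamma\;B_N .
\]
Let $\zeta=\xi(u)$ and $\eta=\xi(u')$. By Lemma~\ref{lem:profile}, $\|\psi(\zeta)\|_\infty$ and $\|\psi(\eta)\|_\infty$ are bounded. So in each application of Proposition~\ref{prop:compare} to $\psi$ below, the error is $O(1/|\sin\gamma|)=o(1/\epsilon)$.

First apply the proposition to the pairs $(\zeta,\eta)$ and $(\eta,\zeta)$, and subtract. The single sum is symmetric and $B_N$ is skew-symmetric, so
\[
2\ii\bigl(\sin(\arg\eta)+\sin(\arg\zeta)\bigr)B_N(\zeta,\eta)=o(1/\epsilon).
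\]
By \eqref{eq:sin} this means $A_N(\zeta,\eta)\to0$. Taking complex conjugates, $A_N(\bar\zeta,\bar\eta)\to0$ as well.

Next apply it to the pair $(\zeta,\bar\eta)$, which gives
\[
-2\ii\epsilon\sin(\arg\eta)\,B_N(\zeta,\bar\eta)=\epsilon\sum_{a=0}^{2N-1}\psi_a(\zeta)\overline{\psi_a(\eta)}+o(1).
\]
On inserting Lemma~\ref{lem:profile}, the factors $\ee^{\pm\ii a\gamma}$ cancel and a Riemann sum of mesh $\epsilon/4$ remains. Using \eqref{eq:sin} again, we obtain
\[
A_N(\zeta,\bar\eta)=\chi_N(u)\overline{\chi_N(u')}\,K_E(u,u')+o(1),
\]
where
\[
K_E(z,w):=\frac4{\pi^{3/2}}\int_EF(t,z)F(t,\bar w)\dd t=\frac4{\pi^{3/2}}\,\ee^{2z\bar w-|z|^2-|w|^2}\int_E\ee^{-(2t-z-\bar w)^2}\dd t .
\]

Set $M_{jk}:=\chi_N(u_j)\overline{\chi_N(u_k)}K_E(u_j,u_k)$. These entries are bounded, and $A_N$ is skew-symmetric, so
\[
R_{N,n}(z_1,\dots,z_n)=\Pf\begin{bmatrix}0&M_{jk}\\-M_{kj}&0\end{bmatrix}_{j,k=1}^n+o(1)=\det M+o(1)=\det\bigl[K_E(u_j,u_k)\bigr]_{j,k=1}^n+o(1).
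\]
The last integral over $E$ equals $\frac{\sqrt\pi}2$ for $E=\R$, and $\frac{\sqrt\pi}4\erfc(z+\bar w)$ for $E=(-\infty,0)$. Thus $K_\R$, $K_{(-\infty,0)}$ and $K_\emptyset$ are the kernels in (i), (ii) and (iii). To pass from $u_j$ to $z_j$ by \eqref{eq:table}, note that $K_\R$ is invariant under a common rotation of its arguments, and that $K_{(0,\infty)}(-z,-w)=K_{(-\infty,0)}(z,w)$.\qed

\begin{remark}
The proofs allow two hypotheses to be weakened. The error $O(1)$ in \eqref{eq:nu} enters only through \eqref{eq:x}, and the proof of Lemma~\ref{lem:gamma} is unchanged if it is replaced by $o(\sqrt N)$. Also, the estimates of Section~\ref{sec:asymptotic} are uniform in $\gamma$, and the last proof used only $\epsilon/|\sin\gamma|\to0$. Hence Theorem~\ref{thm:complex} remains true for points $p=p_N$ of fixed modulus such that $\sqrt N\,|\Im p_N|\to\infty$.
\end{remark}

\section{Scaling limit at the origin}\label{sec:origin}

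In this section $\nu_1,\dots,\nu_m$ are fixed, so $g$, $c$ and $\omega$ do not depend on $N$.

\begin{proof}[Proof of Theorem~\ref{thm:origin}]
We have $\sum_{a\ge0}\phi_a(L)<\infty$ for every $L>0$. By \eqref{eq:bilinear}, $\varkappa_N(z,w)$ therefore converges locally uniformly to $S(z,w)-S(w,z)$, where
\[
S(z,w):=c\sum_{j,k\ge0}\phi_{2j+2k+1}(z)\,\phi_{2j}(w).
\]
This series form of the limit is known from \cite{Ips15}. To identify it with \eqref{eq:origin}, we use \eqref{eq:dup} at $s=2j$ and Euler's beta integral, which give
\[
I_{\rm ori}(x)=2^mc\sum_{j\ge0}\frac{x^{2j}}{g(2j-1)g(2j)},\qquad
\prod_{\ell=1}^m\int_0^1t^{2\nu_\ell+2j}(1-t^2)^k\dd t=\frac{(k!)^m}{2^m}\,\frac{g(2j-1)}{g(2j+2k+1)} .
\]
Expand $H$ and $I_{\rm ori}$ in the first half of \eqref{eq:origin}, that is, in the part containing $zH(\cdots)$. The series converge uniformly on $[0,1]^m$, and $\prod_\ell t_\ell^{2\nu_\ell}$ is integrable. Termwise integration yields
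\[
\sum_{j,k\ge0}\frac{z^{2k+1}}{(k!)^m}\cdot\frac{2^mc\,(zw)^{2j}}{g(2j-1)g(2j)}\cdot\frac{(k!)^m}{2^m}\,\frac{g(2j-1)}{g(2j+2k+1)}=S(z,w).
\]
The second half is $-S(w,z)$ by symmetry. Hence $\varkappa_N\to\kappa_{\rm ori}$ locally uniformly.

The weight may be unbounded at $0$, so uniformity of the correlation functions needs one more step. As in \cite{AAL26}, we extract a second factor $\bar z_j-z_j$ from the Pfaffian. The polynomial $\Pf[\varkappa_N(y_j,y_k)]_{j,k=1}^{2n}$ vanishes whenever $y_{2j}=y_{2j-1}$, so
\[
Q_N(y_1,\dots,y_{2n}):=\frac{\Pf[\varkappa_N(y_j,y_k)]_{j,k=1}^{2n}}{\prod_{j=1}^n(y_{2j}-y_{2j-1})}
\]
is again a polynomial. For any $L>0$, the denominator has modulus at least one on the torus $|y_{2j-1}|=L$, $|y_{2j}|=L+1$. Thus $Q_N$ converges uniformly on this torus, and by the maximum principle on the polydisk it bounds. Now \eqref{eq:pf} reads
\[
\bfR_{N,n}(z_1,\dots,z_n)=\prod_{j=1}^n(\bar z_j-z_j)^2\,\omega(z_j)\;Q_N(z_1,\bar z_1,\dots,z_n,\bar z_n).
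\]
Since $\nu_{\min}>-\frac12$, we may choose $\sigma<0$ in \eqref{eq:weight}. This gives $(\bar z-z)^2\omega(z)=O(|z|^{-2\sigma})$, so this function extends continuously to $z=0$ and is locally bounded. The asserted locally uniform convergence follows.
\end{proof}

\end{document}
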